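\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\oCH}{\overline{\CH}}

\begin{document}

\title{The first higher Chow groups of $\mathcal{M}_{1,n}$ for $n\leq 10$}
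\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $\CH(\M_{1,n},1)$ with integer coefficients for $n\le 10$, over any field of characteristic different from $2$ and $3$. For $5\le n\le 10$, the indecomposable quotient is $\Z^{\binom n4}\oplus(\Z/2\Z)^{\binom n2-1}$ and lies in codimension $2$. The range is optimal: for every $n\ge 11$, this quotient has infinite rank over a suitable field. In codimension $2$ we obtain the same formula for all $n\ge 3$, up to a torsion-free summand that is divisible away from the characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The stack $\M_{1,n}$ is rational for $n\le 10$. In this range its Chow ring was found by Belorousski \cite{Bel} with rational coefficients and by Bishop \cite{Bish} with integer coefficients. The next invariant to appear in the localization sequence is Bloch's first higher Chow group \cite{Bloch}, which accounts for the relations between cycles on the boundary of a compactification. These relations depend only on the indecomposable quotient
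\[\oCH^i(X,1):=\CH^i(X,1)/\bigl(k^\times\cdot\CH^{i-1}(X)\bigr).\]

This quotient was computed for $\M_{0,n}$ by Bae and Schmitt \cite{BS}, and for $\M_{1,n}$ with $n\le 4$ by Newman \cite{New}. For $n=4$, it is $\Z\oplus(\Z/2\Z)^5$ in codimension $2$ and $(\Z/2\Z)^2$ in every larger codimension. Newman also explains \cite[\S2.4]{New} that, by \cite{CL}, the problem with rational coefficients and $n\le 10$ reduces to one about tautological relations. By a theorem of Petersen \cite{Pet}, all of these follow from the WDVV relation and Getzler's relation \cite{Get}. We know of no earlier integral computation with $n\ge5$.

Our main result combines Theorem~\ref{vanishing}, Theorem~\ref{codim2}, and Corollary~\ref{split}.

\begin{thm}\label{main}
Let $k$ be a field of characteristic different from $2$ and $3$. For $5\le n\le 10$,
\[\oCH^i(\M_{1,n},1)\cong\begin{cases}
\Z^{\binom n4}\oplus(\Z/2\Z)^{\binom n2-1} & i=2\\
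0 & i\neq 2.\end{cases}\]
Moreover, for $1\le n\le 10$ and all $i$, there is a split exact sequence
\[0\to k^\times\otimes\CH^{i-1}(\M_{1,n})\to\CH^i(\M_{1,n},1)\to\oCH^i(\M_{1,n},1)\to0.\]
\end{thm}

For $n=2,3,4$, the splitting solves the extension problems left open in \cite[\S3.2]{New}. Proposition~\ref{eleven} and Proposition~\ref{twelve} show that finite generation stops at $n=10$.

\begin{thm}\label{sharp}
For $n\ge 11$, the group $\oCH^{12}(\M_{1,n},1)$ has infinite rank over $k=\Q(t_1,\dots,t_{12})$. For $n\ge 12$, it has uncountable rank over $k=\C$.
\end{thm}

In codimension $2$ we can still treat every $n$. Let $L_n$ be the lattice of integer vectors $(c_S)$, indexed by the $4$-element subsets $S\subseteq[n]$, such that
\begin{equation}\label{Ln}
\sum_S c_S\equiv0 \pmod 6,\qquad \sum_{S\supset T}c_S\equiv 0\pmod 2\ \text{ whenever }\#T=3.
\end{equation}
It has rank $\binom n4$. Theorem~\ref{codim2} gives the following.

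\begin{thm}\label{alln}
For every $n\ge3$,
\[\oCH^2(\M_{1,n},1)\cong L_n\oplus(\Z/2\Z)^{\binom n2-1}\oplus V_n,\]
where $V_n$ is torsion-free and divisible by every prime invertible in $k$. For $n\le10$, we have $V_n=0$.
\end{thm}

For $5\le n\le10$, the pullbacks from $\M_{1,4}$ generate a subgroup of finite index, as Petersen's theorem predicts. They do not generate integrally: new generators appear on $\M_{1,5}$ and on $\M_{1,6}$ (Corollary~\ref{generators}).

We leave two questions open. We expect that $V_n=0$ for all $n$, but we do not prove this for any $n\ge11$. We also do not know whether $\oCH(\M_{1,11},1)$ is finitely generated over $\C$.

The computations of \cite{New} use equations for discriminant loci. We instead regard $\M_{1,n}$ as the complement of finitely many subgroup divisors in a fiber power of the universal elliptic curve. The main observation, Proposition~\ref{remove}, is that once such a complement has trivial Chow groups, removing another subgroup divisor in suitable position does not change $\CH^i(-,1)$ for $i\ge3$. This reduces the vanishing to a statement about nine points in the plane.

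\subsection*{Notation}
\begin{itemize}
\item We work over a field $k$ in which $6$ is invertible, and $[n]=\{1,\dots,n\}$.
\item Higher Chow groups of quotient stacks are those of Edidin and Graham \cite{EG}. For equidimensional $X$, an upper index is the codimension in $X$.
\item We say that $X$ \emph{has trivial Chow groups} if $\CH^i(X)=0$ for all $i>0$.
\item $\E\to\M_{1,1}$ is the universal elliptic curve, $\E^m$ is its $m$-th fiber power, and $\lambda$ is the first Chern class of the Hodge bundle.
\end{itemize}

\section{Fiber Powers of the Universal Elliptic Curve}
In this section, we collect the results we quote and set up our tools.

\subsection{Known Results}
We use localization, homotopy invariance, products, and the projection formula for higher Chow groups \cite{Bloch,Bloch2,EG}. Recall that $\CH^0(X,1)=0$, that $\CH^1(X,1)=\OO(X)^\times$ for smooth $X$, and that $\CH^i(\Spec k,1)=0$ for $i\ge2$.

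\begin{thm}[\cite{FV}, \cite{Bish}]\label{knownChow}
For all $n\ge1$, the group $\Pic(\M_{1,n})$ is cyclic of order $12$, generated by $\lambda$. For $n\le10$,
\[\CH(\M_{1,n})=\Z[\lambda]/(12\lambda,d_n\lambda^2),\]
where $(d_1,d_2,d_3,d_4)=(12,12,6,2)$ and $d_n=1$ for $n\ge5$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1, \S3.1, \S3.2, \S5, \S8]{New}}]\label{knownHigher}
\mbox{}
\begin{enumerate}
\item $\CH^i(\M_{1,1},1)=k^\times\otimes\CH^{i-1}(\M_{1,1})$.
\item For $n=2,3,4$, the group $\oCH^2(\M_{1,n},1)$ is $\Z/2\Z$, $(\Z/2\Z)^2$, and $\Z\oplus(\Z/2\Z)^5$, respectively.
\item Let $\fp_{ab}$ be the pullback of the generator of $\oCH^2(\M_{1,2},1)$ along the map remembering $p_a$ and $p_b$. For $n\le4$ and $i\ge3$, the classes $\lambda^{i-2}\fp_{ab}$ generate $\oCH^i(\M_{1,n},1)$. We have $\fp_{12}+\fp_{13}+\fp_{23}=0$ on $\M_{1,3}$ and $\lambda\fp_{12}=\lambda\fp_{34}$ on $\M_{1,4}$.
\end{enumerate}
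\end{thm}

\subsection{Primitive Classes}
Put $m=n-1$. The stack $\E^m$ parameterizes smooth genus $1$ curves with points $p_1,\dots,p_n$ that may coincide; its coordinates are $x_a=p_a-p_n$ for $a\in[m]$. The open substack $\M_{1,n}$ is the complement of the diagonals $\Delta_{ij}=\{p_i=p_j\}$.

We recall the integral form of the usual decomposition of the motive of an elliptic curve (cf.\ \cite{DM}). Let $\pi_a:\E^m\to\E^{m-1}$ forget $x_a$, and let $\sigma_a$ be its zero section. Define
\[u_a:=\Delta_{an}+\lambda,\qquad \theta_{ab}:=\Delta_{ab}+\lambda-u_a-u_b.\]
The normal bundle of a diagonal has class $-\lambda$. Hence $\sigma_a^*u_a=0$ and $\pi_{a*}u_a=1$, while $\sigma_a^*\theta_{ab}=\pi_{a*}\theta_{ab}=0$. As $\pi_{a*}\pi_a^*=0$, the operators
\[\eps_a^0:=\pi_a^*\sigma_a^*,\qquad \eps_a^2:=u_a\cdot\pi_a^*\pi_{a*},\qquad \eps_a^1:=1-\eps_a^0-\eps_a^2\]
are orthogonal idempotents on $\CH^i(\E^m,j)$. Those with different subscripts commute, by base change and the projection formula.

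\begin{definition}
Let $P^i_r(j)\subseteq\CH^i(\E^r,j)$ consist of the classes killed by all $\sigma_a^*$ and all $\pi_{a*}$. For $C\subseteq[m]$, let $P^i_C(j)$ be the copy of $P^i_{\#C}(j)$ pulled back from the coordinates in $C$.
\end{definition}

The idempotents give a decomposition
\begin{equation}\label{decomp}
\CH^i(\E^m,j)=\bigoplus_{\substack{B,C\subseteq[m]\\ B\cap C=\emptyset}}\Bigl(\prod_{a\in B}u_a\Bigr)P_C^{i-\#B}(j),
\end{equation}
in which the summand indexed by $(B,C)$ is isomorphic to $P_{\#C}^{i-\#B}(j)$.

For integer combinations $x,y$ of the coordinates, write $u(x)$ and $\theta(x,y)$ for the corresponding pullbacks of $u_1$ and $\theta_{12}$.

\begin{lemma}\label{divisors}
\mbox{}
\begin{enumerate}
\item $\Pic(\E^m)=(\Z/12\Z)\lambda\oplus\bigoplus_{i<j}\Z\Delta_{ij}$, and all units on $\E^m$ and on $\M_{1,n}$ are constant. In particular, $\oCH^1(\M_{1,n},1)=0$.
\item $\theta(x,y)$ is biadditive, and $u(x+y)=u(x)+u(y)-\theta(x,y)$.
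\item Let $c_1,\dots,c_n$ be integers with sum $0$, not all zero. The divisor on $\M_{1,n}$ where $\OO(\sum c_ip_i)$ is trivial has class $(\frac12\sum c_i^2-1)\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{knownChow}, $\Pic(\E^m)$ is generated by $\lambda$ and the diagonals, or equivalently by $\lambda$, the $u_a$, and the $\theta_{ab}$. The latter lie in different summands of \eqref{decomp}. The classes $u_a$ and $\theta_{ab}$ have infinite order, since $\deg u_1=1$ and $\deg\theta_{12}^2=-2$ on fibers of $\E$ and $\E^2$. So the diagonals are independent, and every unit on $\M_{1,n}$ extends to $\E^m$. It then comes from $\M_{1,1}$ and is constant. This proves (1).

Each of $\lambda,u_a,\theta_{ab}$ involves at most two coordinates, so $\prod_{a=1}^3(1-\eps_a^0)$ is zero on $\Pic(\E^3)$. This operator fixes $\theta(x_1+x_2,x_3)-\theta_{13}-\theta_{23}$, which therefore vanishes. By definition $u(x-y)=u(x)+u(y)+\theta(x,y)$ and $u(-y)=u(y)$, and (2) follows.

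By (2), $u(\sum_{a\le m} c_ax_a)=\sum c_a^2u_a-\sum_{a<b}c_ac_b\theta_{ab}$. On $\M_{1,n}$ we have $u_a=\lambda$ and $\theta_{ab}=-\lambda$, so this class restricts to $\frac12\sum_{i\le n}c_i^2\cdot\lambda$. Subtracting $\lambda$ gives (3).
\end{proof}

\subsection{Removing Subgroup Divisors}
For a free abelian group $N$ of finite rank, put $\E_N:=\Hom(N,\E)$. A primitive vector $\alpha\in N$ defines a \emph{subgroup divisor}
\[D_\alpha:=\{\varphi\mid\varphi(\alpha)=0\}\cong\E_{N/\Z\alpha}.\]
A splitting $N=\Z\alpha\oplus N'$, with projection $v\mapsto v'$ onto $N'$, gives a retraction
\[\rho:\E_N\to D_\alpha,\qquad\rho(\varphi)(v)=\varphi(v').\]

\begin{lemma}\label{surjective}
Let $X\subseteq\E_N$ be open.
\begin{enumerate}
\item For primitive $\alpha$, the map $\CH(X)\to\CH(X\cap D_\alpha)$ is surjective.
\item Suppose $X$ has trivial Chow groups, and $X'$ is obtained from $X$ by removing finitely many subgroup divisors. Then $\CH^i(X,1)\to\CH^i(X',1)$ is surjective for $i\ge2$.
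\end{enumerate}
\end{lemma}
\begin{proof}
The retraction shows that $\CH(\E_N)\to\CH(D_\alpha)$ is surjective. So the map $\CH(\E_N)\to\CH(X\cap D_\alpha)$ is surjective, and it factors through $\CH(X)$.

The cokernel in (2) embeds in $\CH^{i-1}(X\setminus X')$. This group is generated by pushforwards from groups $\CH^{i-1}(X\cap D_\alpha)$, which vanish by (1).
\end{proof}

\begin{definition}
Two vectors $\alpha,\beta\in N$ form a \emph{primitive pair} if they are part of a basis of $N$. Equivalently, they are linearly independent modulo every prime.
\end{definition}

\begin{prop}\label{remove}
Let $\Phi\subseteq N$ be a finite set of primitive vectors such that $X=\E_N\setminus\bigcup_{\beta\in\Phi}D_\beta$ has trivial Chow groups. Suppose the primitive vector $\alpha$ forms a primitive pair with every $\beta\in\Phi$. Then
\[\CH^i(X,1)\to\CH^i(X\setminus D_\alpha,1)\]
is an isomorphism for $i\ge3$, and is surjective with finitely generated kernel for $i=2$.
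\end{prop}
\begin{proof}
Surjectivity is Lemma~\ref{surjective}(2). Let $\iota:Z:=X\cap D_\alpha\hookrightarrow X$ be the inclusion, so that the kernel is $\iota_*\CH^{i-1}(Z,1)$.

We claim that $\iota^*:\CH^j(X,1)\to\CH^j(Z,1)$ is surjective for $j\ge2$. Choose a retraction $\rho$ as above. By hypothesis, $\beta'$ is primitive for each $\beta\in\Phi$. We have $\rho^{-1}(Z)=\E_N\setminus\bigcup_\beta D_{\beta'}$, so
\[X':=X\cap\rho^{-1}(Z)\]
is obtained from $X$ by removing subgroup divisors. Thus $\CH^j(X,1)\to\CH^j(X',1)$ is surjective by Lemma~\ref{surjective}(2). Moreover, $X'$ contains $Z$ and $\rho$ retracts $X'$ onto $Z$, so $\CH^j(X',1)\to\CH^j(Z,1)$ is surjective. This proves the claim.

Now $\iota_*\iota^*\xi=[Z]\cdot\xi=0$, because $\CH^1(X)=0$. So the kernel vanishes for $i\ge3$. For $i=2$, the same formula shows that $\iota_*$ kills the constants in $\CH^1(Z,1)=\OO(Z)^\times$. The group $\OO(Z)^\times/k^\times$ is finitely generated, since $Z$ is smooth and geometrically integral.
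\end{proof}

\subsection{Forgetting a Point}
\begin{lemma}\label{injective}
Let $\pi:\M_{1,n+1}\to\M_{1,n}$ forget the last point.
\begin{enumerate}
\item If $S\subseteq\M_{1,n}$ is open and $\lambda|_S=0$, then $\pi^*:\CH^i(S,1)\to\CH^i(\pi^{-1}S,1)$ is injective.
\item The kernel of $\pi^*:\oCH^i(\M_{1,n},1)\to\oCH^i(\M_{1,n+1},1)$ is killed by $12$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (2), put $S=\M_{1,n}$. The Weierstrass coordinates $x,y$ and the discriminant $\mathfrak d$ are rational sections of the second, third, and twelfth powers of the Hodge bundle on the universal curve over $S$. In case (1), trivialize this bundle and put $t=x/y$ and $d=1$. In case (2), put $t=\mathfrak d/x^6$ and $d=12$.

The zero section $\sigma$ has an open neighborhood $W$, disjoint from the other marked sections, on which $t$ is a function with divisor $d\sigma$. The boundary map $\partial$ for $\sigma\subseteq W$ is linear over the higher Chow ring of $W$. Therefore
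\[s:\CH^i(W\setminus\sigma,1)\to\CH^i(S,1),\qquad s(\eta)=\partial(t\cdot\eta),\]
satisfies $s(\eta|_{W\setminus\sigma})=\pm d\,\sigma^*\eta$ for $\eta\in\CH^i(W,1)$. Hence $s\circ\pi^*=\pm d$. The same formula shows that $s$ preserves decomposable classes, because $\CH(W)\to\CH(W\setminus\sigma)$ is surjective.
\end{proof}

\section{$\M_{1,n}^0$}
In this section, we prove the vanishing on a large open substack. For $n=4$, this substack is the one studied in \cite[\S4]{New}. We identify $\E^{n-1}$ with $\E_N$, where $N=\{\sum c_ie_i\in\Z^n\mid\sum c_i=0\}$, so that $D_{\sum c_ie_i}$ is the locus where $\OO(\sum c_ip_i)$ is trivial.

\begin{definition}
For $n\ge4$, let $\M_{1,n}^0:=\M_{1,n}\setminus D_{\alpha_0}$, where $\alpha_0=e_1+e_4-e_2-e_3$.
\end{definition}

By Lemma~\ref{divisors}(3), $D_{\alpha_0}$ has class $\lambda$ on $\M_{1,n}$. So $\lambda=0$ on $\M_{1,n}^0$, and $\M_{1,n}^0$ has trivial Chow groups for $n\le10$ by Theorem~\ref{knownChow}.

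\subsection{Nine Points in the Plane}
We use the description by plane cubics that underlies the rationality proof in \cite{Bel}. Take $n=10$ and $h:=e_1+e_2+e_{10}$. Let $U\subseteq\E^9$ be the complement of the subgroup divisors of the vectors
\begin{equation}\label{roots}
e_i-e_j\quad(1\le i<j\le9),\qquad dh-\sum_{i\in I}e_i\quad(I\subseteq[9],\ \#I=3d,\ d=1,2,3).
\end{equation}

Regard $\bA^{10}$ as the space of configurations $q_1,\dots,q_9\in\bP^2$ with
\[q_1=[1:0:0],\qquad q_2=[0:1:0],\qquad q_i=[x_i:y_i:1]\quad(i\ge3),\]
where $(x_3,y_3)=(0,0)$ and $(x_4,y_4)=(1,1)$. Define open subsets
\[\bA^{10}\supseteq G_1\supseteq G_2\supseteq G_3\supseteq G_4\]
by successively requiring that no three of the points lie on a line, that no six lie on a conic, that only one cubic contains all nine, and that this cubic is smooth. Note that $G_1$ is the space of all configurations with no three points on a line, modulo $\mathrm{PGL}_3$. In particular, $S_9$ acts on it.

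\begin{lemma}
$U\cong G_4$.
\end{lemma}
\begin{proof}
Given a family in $U$, embed it in a $\bP^2$-bundle by $\mathcal L=\OO(p_1+p_2+p_{10})$. Distinct points $p_i$, $i\in I$, with $\#I=3d$ are cut out on the cubic by a curve of degree $d$ exactly when $\mathcal L^{d}\cong\OO(\sum_Ip_i)$. So the conditions \eqref{roots} say that $p_1,\dots,p_9$ are distinct, that no three are on a line, that no six are on a conic, and that they lie on no other cubic. The frame $p_1,\dots,p_4$ trivializes the $\bP^2$-bundle, giving $U\to G_4$.

Conversely, over $G_3$ the cubic forms vanishing at the nine points form a line subbundle, and so define a family of cubics. Over $G_4$ we recover $p_{10}$ from the degree $1$ line bundle $\OO(1)(-q_1-q_2)$. This gives the inverse.
\end{proof}

\begin{prop}\label{plane}
The group $\CH^i(U,1)$ is zero for $i\ge3$ and is finitely generated for $i=2$.
\end{prop}
\begin{proof}
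Call a scheme $Z$ \emph{small} if $\CH_d(Z)=0$ for $d\le7$ and $\CH_8(Z)$ is finitely generated. Open subsets of $\bA^8$ and $\bA^9$ are small. If a closed subset of $Z$ and its complement are small, then so is $Z$.

For $i\ge2$, localization embeds $\CH^i(U,1)$ in $\CH_{10-i}(\bA^{10}\setminus G_4)$. It is therefore enough to show that each of the four successive differences in our chain, with its reduced structure, is small.

\emph{The difference $\bA^{10}\setminus G_1$.} The collinearity conditions involving $q_1$ or $q_2$ are the hyperplanes $y_i=y_j$ and $x_i=x_j$. Remove these first, one at a time. Each remaining condition involves $q_i,q_j,q_\ell$ with $3\le i<j<\ell$, and now reads
\[y_\ell=y_i+\frac{(y_j-y_i)(x_\ell-x_i)}{x_j-x_i}.\]
At each step we remove an open subset of $\bA^9$.

\emph{The difference $G_1\setminus G_2$.} We remove the conic loci one at a time. By symmetry, it suffices to show that the locus in $G_1$ where $q_1,\dots,q_6$ lie on a conic is an open subset of $\bA^9$. The conic through $q_1,\dots,q_5$ is smooth, so it has equation $xy+ax+by=0$, where $a$ and $b$ are invertible functions of $q_5$. The function $x+b$ has no zero on this affine conic. So the locus is the graph $y_6=-ax_6/(x_6+b)$ over an open subset of $\bA^9$.

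\emph{The difference $G_2\setminus G_3$.} For a configuration in $G_2$, the union of a line and a conic contains at most seven of the points. Thus every cubic through all nine is geometrically integral. It also follows that any eight of the points impose independent conditions on cubics, since any seven lie on such a union. Hence $G_2\setminus G_3$ is the locus where $q_9$ is a base point of the pencil through $q_1,\dots,q_8$. By B\'ezout's theorem, the base scheme then consists of nine reduced points.

Consider the open subset of $\bA^8$ where $q_1,\dots,q_8$ are distinct and lie on exactly a pencil of cubics, whose base scheme is \'etale of degree $9$. There, the complement of the eight sections in the base scheme is the graph of a morphism to $\bP^2$. The intersection of this graph with $G_2$ is $G_2\setminus G_3$, which is therefore an open subset of $\bA^8$.

\emph{The difference $\Sigma=G_3\setminus G_4$.} Let $\widetilde\Sigma\subseteq\Sigma\times\bP^2$ be the reduced scheme of pairs $(q,s)$ with $s$ a singular point of the cubic through $q$. Over a field in which $6$ is invertible, the singular scheme of a geometrically integral singular cubic has one geometric point and length at most $2$. So the singular point is rational. The proper map $\widetilde\Sigma\to\Sigma$ is thus surjective on points with values in any field, and hence on Chow groups. It suffices to show that $\widetilde\Sigma$ is small.

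Split $\widetilde\Sigma$ into the nine disjoint closed subsets $\{s=q_j\}$ and their complement. On one of these pieces, let $r_1,\dots,r_\nu$ be the points $q_i$ different from $s$, so that $\nu$ is $8$ or $9$. A line through $s$ contains at most one $r_i$. We may therefore change coordinates, in a unique way, so that
\[r_1=[1:0:0],\quad r_2=[0:1:0],\quad s=[0:0:1],\quad r_3=[1:1:1].\]
The cubic is then $zQ(x,y)+xy(cx+dy)$, where the binary forms $Q$ and $xy(cx+dy)$ have no common zero. In particular $Q(1,0)\ne0$, so we can scale the equation to make $Q=x^2+axy+by^2$. Passing through $r_3$ means $d=-1-a-b-c$. For $i\ge4$, we have
\[r_i=[\,t_i:1:-t_i(ct_i+d)/Q(t_i,1)\,]\]
for a unique $t_i$ with $Q(t_i,1)\neq0$. Thus $(a,b,c,t_4,\dots,t_\nu)$ is a morphism from our piece to $\bA^\nu$. The same formulas define an inverse on the open subset of $\bA^\nu$ where all $Q(t_i,1)$ are nonzero and the resulting nine points define a point of $G_3$. So each piece is an open subset of $\bA^8$ or $\bA^9$.
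\end{proof}

\subsection{From $U$ to $\M_{1,n}^0$}
\begin{thm}\label{M0}
For $4\le n\le10$ and $i\ge3$, we have $\CH^i(\M_{1,n}^0,1)=0$. The group $\CH^2(\M_{1,n}^0,1)$ is finitely generated.
\end{thm}
\begin{proof}
By Lemma~\ref{injective}(1), we may assume $n=10$. Let $\Phi$ consist of the vectors \eqref{roots} together with
\[\alpha_0,\qquad\alpha_1:=h-2e_1-e_2,\qquad\alpha_2:=h-e_1-2e_2.\]
Since $e_{10}-e_j=h-e_1-e_2-e_j$, every diagonal is of the form $D_\beta$ with $\beta\in\Phi$.

We check that any two elements of $\Phi$ form a primitive pair. Fix a prime $\ell$, and write vectors modulo $\ell$ in the basis $h,e_1,\dots,e_9$ of $\Z^{10}$. Call the set of $i$ for which $e_i$ has a nonzero coefficient the support. The elements other than $\alpha_1,\alpha_2$ have pairwise distinct supports, of sizes $2,3,4,6,9$. If $\ell=2$, the supports of $\alpha_1$ and $\alpha_2$ are $\{2\}$ and $\{1\}$. If $\ell>2$, both are $\{1,2\}$. In that case $\alpha_1$, $\alpha_2$, and $e_1-e_2$ are distinct, with $h$-coefficients $1,1,0$, so no two are proportional.

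Remove from $\M_{1,10}^0$, one at a time, those $D_\beta$ with $\beta\in\Phi$ that have not yet been removed, and call the result $X$. Every intermediate open subset has trivial Chow groups, so Proposition~\ref{remove} applies at each step. Hence $\CH^i(\M_{1,10}^0,1)\to\CH^i(X,1)$ is injective for $i\ge3$ and has finitely generated kernel for $i=2$.

On the other hand, $X$ is obtained from $U$ by removing three subgroup divisors, and $U\subseteq\bA^{10}$ has trivial Chow groups. By Lemma~\ref{surjective}(2), $\CH^i(X,1)$ is a quotient of $\CH^i(U,1)$ for $i\ge2$. We conclude by Proposition~\ref{plane}.
\end{proof}

\section{$\CH^i(\M_{1,n},1)$ for $i\ge3$}
We now put back the divisor $\iota:D:=\M_{1,n}\setminus\M_{1,n}^0\hookrightarrow\M_{1,n}$, using the exact sequence
\begin{equation}\label{putback}
\CH^{i-1}(D,1)\xrightarrow{\iota_*}\CH^i(\M_{1,n},1)\to\CH^i(\M_{1,n}^0,1).
\end{equation}
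Let $\M'\cong\M_{1,n-1}$ be the stack of curves marked by $[n]\setminus\{4\}$, and let $\pi:\M_{1,n}\to\M'$ be the forgetful map.

\begin{lemma}\label{onD}
For $5\le n\le10$ and $a\ge2$, the map $(\pi\circ\iota)^*:\CH^a(\M',1)\to\CH^a(D,1)$ is surjective.
\end{lemma}
\begin{proof}
On $D$ we have $p_4=p_2+p_3-p_1$. This point is never equal to $p_2$ or $p_3$. So $\pi\circ\iota$ is an open embedding whose complement $W$ is the union of the subgroup divisors
\[W_j:=\{p_j=p_2+p_3-p_1\}\subseteq\M',\qquad j\in\{1,5,\dots,n\}.\]
These are pairwise disjoint, because the marked points are distinct. By localization, it suffices to show that $\CH^{a-1}(W)\to\CH^a(\M')$ is injective.

By Lemma~\ref{surjective}(1) and Theorem~\ref{knownChow}, the ring $\CH(W_j)$ is generated by $\lambda$. By Lemma~\ref{divisors}(3), $[W_1]=2\lambda$ and $[W_j]=\lambda$ for $j\ge5$. The class of each component restricts to zero on the others. Hence $W_j$ has trivial Chow groups unless $n=j=5$. In that case, $\CH^{a-1}(W_5)$ is generated by $\lambda^{a-1}$ and is killed by $2$. Its generator pushes forward to $\lambda^a$, which is nonzero in $\CH(\M_{1,4})$.
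\end{proof}

\begin{thm}\label{vanishing}
For $5\le n\le10$ and $i\ge3$, we have $\CH^i(\M_{1,n},1)=0$. The group $\oCH^2(\M_{1,n},1)$ is finitely generated.
\end{thm}
\begin{proof}
The second statement follows from \eqref{putback} and Theorem~\ref{M0}, because $\OO(D)^\times/k^\times$ is finitely generated.

Let $i\ge3$. By \eqref{putback}, Theorem~\ref{M0}, and Lemma~\ref{onD}, every element of $\CH^i(\M_{1,n},1)$ has the form
\[\iota_*\iota^*\pi^*\xi=\lambda\cdot\pi^*\xi=\pi^*(\lambda\xi).\]
So $\pi^*$ is surjective in codimension $i$, and by induction we may assume $n=5$.

On $\M_{1,5}$ we have $\lambda^2=0$, so there are no nonzero decomposable classes of codimension $i$. By Theorem~\ref{knownHigher}(3), the group is generated by the classes $\lambda^{i-2}\fp_{ab}$. Pulling back the relations in that theorem along the various forgetful maps, we find
\[\lambda\fp_{12}=3\lambda\fp_{12}=\lambda(\fp_{34}+\fp_{35}+\fp_{45})=0.\]
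By symmetry, all $\lambda\fp_{ab}$ vanish.
\end{proof}

\section{$\CH^2(\M_{1,n},1)$}
In this section $n=m+1\ge2$ is arbitrary. We use the localization sequence for the union of the diagonals, $\Delta:=\E^m\setminus\M_{1,n}$. It reads
\begin{equation}\label{loc}
\CH^1(\Delta,1)\to\CH^2(\E^m,1)\to\CH^2(\M_{1,n},1)\xrightarrow{\partial}K_n\to0,
\end{equation}
where $K_n:=\ker(\CH^1(\Delta)\to\CH^2(\E^m))$.

\subsection{The Group $K_n$}
For distinct indices, put $\Delta_{abc}=\Delta_{ab}\cap\Delta_{ac}$ and $\Delta_{ab|cd}=\Delta_{ab}\cap\Delta_{cd}$.

\begin{lemma}\label{Delta}
We have $\CH^1(\Delta,1)=\bigoplus k^\times\cdot\Delta_{ab}$ and
\[\CH^1(\Delta)=\bigoplus(\Z/12\Z)\lambda\Delta_{ab}\oplus\bigoplus\Z\Delta_{abc}\oplus\bigoplus\Z\Delta_{ab|cd},\]
with one summand for each of these loci and all indices in $[n]$.
\end{lemma}
\begin{proof}
Let $\Delta'$ be the union of the $\Delta_{abc}$ and $\Delta_{ab|cd}$. Then $\Delta\setminus\Delta'$ is a disjoint union of $\binom n2$ copies of $\M_{1,n-1}$. By Theorem~\ref{knownChow} and Lemma~\ref{divisors}(1), localization gives
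\[0\to\CH^1(\Delta,1)\to\bigoplus k^\times\to\CH^0(\Delta')\to\CH^1(\Delta)\to\bigoplus\Z/12\Z\to0.\]
Constants extend over each $\Delta_{ab}$, so the map to $\CH^0(\Delta')$ is zero. The classes $\lambda\Delta_{ab}$ split the last surjection.
\end{proof}

Define
\[\gamma_{abc}:=\theta_{ab}\theta_{ac}-u_a\theta_{bc},\qquad\omega_{abcd}:=\theta_{ab}\theta_{cd}+\theta_{ac}\theta_{bd}+\theta_{ad}\theta_{bc}.\]
The first is a form of the modified diagonal of Gross and Schoen \cite{GS}. With rational coefficients, the vanishing of both classes is well known; see \cite{Tav}.

\begin{lemma}\label{orders}
\mbox{}
\begin{enumerate}
\item $\lambda\theta_{12}\in P^2_2(0)$ has order $6$.
\item $\gamma_{123}$ lies in $P^2_3(0)$ and has order $2$.
\item $\omega_{1234}=0$, and $\theta_{12}\theta_{34}$, $\theta_{13}\theta_{24}$ are linearly independent in $P^2_4(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
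(1) Let $d\mid12$ be the order. By \eqref{decomp}, the classes $\lambda^2$, $\lambda u_1$, $\lambda u_2$, $\lambda\theta_{12}$, $u_1u_2$ generate a direct sum of cyclic groups of orders $12,12,12,d,\infty$. By Lemma~\ref{Delta}, restricting to $\M_{1,3}$ imposes exactly the relations
\[\lambda u_1=\lambda u_2=u_1u_2=-\lambda\theta_{12}=\lambda^2.\]
So $\lambda^2$ has order $d$ on $\M_{1,3}$, and $d=6$ by Theorem~\ref{knownChow}.

(2) We have $\theta_{12}=\Delta_{12}-\Delta_{1n}-u_2$ and $\Delta_{1n}\theta_{13}=0$, so $\pi_{1*}(\theta_{12}\theta_{13})=\theta_{23}$. Therefore
\[\gamma_{123}=\eps^1_1(\theta_{12}\theta_{13})=\eps_1^1\eps_2^1\eps_3^1(\Delta_{12}\Delta_{13})=\eps_1^1\eps_2^1\eps_3^1(\Delta_{123}).\]
Thus $\gamma_{123}$ is primitive and $S_3$-invariant. By its definition and Lemma~\ref{divisors}(2), it is fixed by $x_1\mapsto-x_1$ and negated by $x_2\mapsto-x_2$. By $S_3$-invariance, $2\gamma_{123}=0$.

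Now take an elliptic curve with distinct points $t,t'$ of order $2$. The point $(t,t,t')$ gives a map $B\mu_2\to\E^3$, under which $\lambda$ pulls back to the generator of $\CH(B\mu_2)=\Z[\lambda]/(2\lambda)$. The class $\Delta_{12}$ pulls back to $-\lambda$, and the other diagonals pull back to $0$. So $\theta_{12},u_1,\theta_{23}$ pull back to $0,\lambda,\lambda$, and $\gamma_{123}$ pulls back to $\lambda^2\ne0$.

(3) Pull back the relation $(u_1-\lambda)\theta_{12}=0$ along $(x_1+x_2+x_3,x_4):\E^4\to\E^2$. By Lemma~\ref{divisors}(2), we get
\[(u_1+u_2+u_3-\lambda-\theta_{12}-\theta_{13}-\theta_{23})(\theta_{14}+\theta_{24}+\theta_{34})=0.\]
Projection to $P^2_4(0)$ kills every monomial that omits an index, leaving $\omega_{1234}=0$. On a fiber of $\E^4$, the two given classes have intersection matrix $\left(\begin{smallmatrix}4&-2\\-2&4\end{smallmatrix}\right)$, so they are independent.
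\end{proof}

For $S=\{a,b,c,d\}\subseteq[n]$, define
\[g_S:=\Delta_{abc}+\Delta_{abd}+\Delta_{acd}+\Delta_{bcd}-\Delta_{ab|cd}-\Delta_{ac|bd}-\Delta_{ad|bc}\in\CH^1(\Delta).\]
These classes are linearly independent modulo torsion, by Lemma~\ref{Delta}.

\begin{prop}\label{Kn}
We have $K_2=0$. For $n\ge3$, the torsion subgroup of $K_n$ is $(\Z/2\Z)^{\binom m2-1}$, and is generated by the classes
\[\kappa_{a;bc}:=6\lambda(\Delta_{ab}+\Delta_{bn}+\Delta_{cn}+\Delta_{ac})\]
for distinct $a,b,c\in[m]$. The image of $K_n$ in $\CH^1(\Delta)$ modulo torsion is $\{\sum c_Sg_S\mid(c_S)\in L_n\}$.
\end{prop}
\begin{proof}
Let $F:=(\Z/12\Z)\lambda^2\oplus\CH^1(\Delta)$, let $R$ be the kernel of $F\to\CH^2(\E^m)$, and let $\phi:F\to\Z/12\Z$ be the first projection. Then $K_n=\ker(\phi|_R)$.

We read quadratic expressions in $\lambda$ and the diagonals as elements of $F$ by the rules
\[\Delta_{ab}^2=-\lambda\Delta_{ab},\qquad\Delta_{ab}\Delta_{ac}=\Delta_{abc},\qquad\Delta_{ab}\Delta_{cd}=\Delta_{ab|cd},\]
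which hold in $\CH^2(\E^m)$. A triangular change of generators in Lemma~\ref{Delta} writes $F$ as the direct sum of cyclic groups of order $12$ generated by
\[\lambda^2,\qquad\lambda u_a,\qquad\lambda\theta_{ab},\]
and infinite cyclic groups generated by
\[u_au_b,\qquad u_a\theta_{bc},\qquad\gamma_{abc}\ (a<b<c),\qquad\theta_{ab}\theta_{cd}.\]
Here the indices are distinct elements of $[m]$. These generators map to different summands of \eqref{decomp}, except that the three products $\theta_{ab}\theta_{cd}$ on the same four indices share a summand. So Lemma~\ref{orders} gives
\[R=\bigoplus_{a<b}(\Z/2\Z)\,6\lambda\theta_{ab}\ \oplus\bigoplus_{a<b<c}\Z\,2\gamma_{abc}\ \oplus\bigoplus_{a<b<c<d}\Z\,\omega_{abcd}.\]
We compute $\phi$ by substituting $u_a=\lambda$ and $\theta_{ab}=-\lambda$:
\[\phi(6\lambda\theta_{ab})=6,\qquad\phi(2\gamma_{abc})=4,\qquad\phi(\omega_{abcd})=3.\]
If $n=2$, then $R=0$. If $n\ge3$, the torsion of $K_n$ consists of the sums of an even number of classes $6\lambda\theta_{ab}$. It is generated by the elements $6\lambda(\theta_{ab}+\theta_{ac})=\kappa_{a;bc}$.

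Expanding the definitions modulo torsion gives
\[\gamma_{abc}\equiv g_{abcn},\qquad\omega_{abcd}\equiv g_{abcn}+g_{abdn}+g_{acdn}+g_{bcdn}-g_{abcd}.\]
So the image $\overline R$ of $R$ modulo torsion lies in the span of the $g_S$ and contains every $2g_S$. Regard $(c_S)$ modulo $2$ as a simplicial $3$-chain on the simplex with vertex set $[n]$. The $\omega_{abcd}$ are then the boundaries of the $4$-simplices containing $n$, and these span the $3$-cycles. Thus $\overline R$ is defined by the second condition in \eqref{Ln}.

Finally, $\phi$ maps the torsion of $R$ onto $6\Z/12\Z$. So the image of $K_n$ in $\overline R$ is the kernel of $\phi$ modulo $6$. By checking on generators, this map is $-\sum c_S$.
\end{proof}

\subsection{The Groups $P^2_r(1)$}
\begin{lemma}\label{thetaunit}
The map $k^\times\to P^2_2(1)$, $c\mapsto c\cdot\theta_{12}$, is injective.
\end{lemma}
\begin{proof}
Let $E/\overline k$ be an elliptic curve with an automorphism $\zeta$ of order $3$. The pullback of $\theta_{12}$ along $x\mapsto(x,\zeta x)$ has degree $\deg(1-\zeta)-2=1$. So pulling $c\cdot\theta_{12}$ back to $E$ and pushing it forward to $\Spec\overline k$ recovers $c$.
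\end{proof}

\begin{prop}\label{divisible}
For $r\ge4$, the group $P^2_r(1)$ is torsion-free and divisible by every prime invertible in $k$.
\end{prop}
\begin{proof}
By the definition of equivariant higher Chow groups, we may replace $\E\to\M_{1,1}$ by an elliptic curve over a smooth variety $S$. Let $f:X\to S$ be its $r$-th fiber power. The idempotent $e=\prod_a(1-\eps_a^0)$ is a combination of pullbacks along $S$-endomorphisms of $X$. So it acts on the exact sequence of motivic cohomology groups
\[H^2(X,\Z/\ell(2))\to\CH^2(X,1)\xrightarrow{\ \ell\ }\CH^2(X,1)\to H^3(X,\Z/\ell(2)).\]
The group $P^2_r(1)$ is a direct summand of $e\CH^2(X,1)$.

Suppose the prime $\ell$ is invertible in $k$. By the Merkurjev--Suslin theorem and \cite{GL2}, the group $H^a(X,\Z/\ell(2))$ embeds in $H^a_{\text{\'et}}(X,\mu_\ell^{\otimes2})$ for $a\le3$. By the K\"unneth formula, $e$ is zero on $R^qf_*\mu_\ell^{\otimes2}$ for $q<r$. The Leray spectral sequence shows that $e$ is nilpotent, hence zero, on $H^a_{\text{\'et}}$ for $a\le3$. So $\ell$ is invertible on $e\CH^2(X,1)$.

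Suppose now that $k$ has characteristic $\ell$. By \cite{GL1}, $H^2(X,\Z/\ell(2))$ is the group of logarithmic forms in $H^0(X,\Omega^2_{X/\F_\ell})$. (That theorem is stated over a perfect field. It applies here because $X$ is a limit of smooth $\F_\ell$-schemes.) Let $\mathbb E$ be the Hodge bundle on $S$. The exact sequence
\[0\to f^*\Omega^1_{S/\F_\ell}\to\Omega^1_{X/\F_\ell}\to f^*\mathbb E^{\oplus r}\to0\]
gives an $e$-stable filtration of $H^0(X,\Omega^2_{X/\F_\ell})$. Its graded pieces embed in $H^0(S,\Omega^{2-q}_{S/\F_\ell}\otimes\bigwedge^q\mathbb E^{\oplus r})$ for $q\le2$, and $e$ is zero on these because $q<r$. So $e\CH^2(X,1)$ has no $\ell$-torsion.
\end{proof}

\subsection{The Computation}
Define $V_n:=\bigoplus_{C\subseteq[m],\,\#C\ge4}P^2_C(1)$.

\begin{thm}\label{codim2}
We have $\CH^2(\M_{1,2},1)\cong k^\times/(k^\times)^{12}\oplus\Z/2\Z$. For $n\ge3$,
\[\CH^2(\M_{1,n},1)\cong\frac{k^\times}{(k^\times)^{12}}\oplus L_n\oplus(\Z/2\Z)^{\binom n2-1}\oplus V_n.\]
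In both cases, the first summand is the subgroup $k^\times\cdot\lambda$ of decomposable classes. The group $V_n$ is torsion-free and divisible by every prime invertible in $k$, and it is zero for $n\le10$.
\end{thm}
\begin{proof}
By \eqref{decomp} and Lemma~\ref{divisors}(1),
\[\CH^2(\E^m,1)=P^2_\emptyset(1)\oplus\bigoplus_ak^\times\cdot u_a\oplus\bigoplus_{C\ne\emptyset}P^2_C(1),\]
and $P^2_\emptyset(1)=k^\times\cdot\lambda\cong k^\times/(k^\times)^{12}$ by Theorem~\ref{knownHigher}(1). By Lemma~\ref{Delta}, the image $I$ of $\CH^1(\Delta,1)$ is generated by the classes $c\cdot(u_a-\lambda)$ and $c\cdot(\theta_{ab}+\lambda)$ with $c\in k^\times$. Put $\overline P_2:=P^2_2(1)/k^\times\theta_{12}$ and $\overline P_r:=P^2_r(1)$ for $r\ne2$. Dividing \eqref{loc} by $k^\times\cdot\lambda$, we obtain
\begin{equation}\label{reduced}
0\to\bigoplus_{r\ge1}\overline P_r^{\,\oplus\binom mr}\to\oCH^2(\M_{1,n},1)\to K_n\to0.
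\end{equation}
By Proposition~\ref{Kn}, $K_2=K_3=0$ and $K_4\cong\Z\oplus(\Z/2\Z)^2$. Comparing with Theorem~\ref{knownHigher}(2), we see that the left term of \eqref{reduced} has order $2,4,8$ for $n=2,3,4$. Hence $\overline P_1=\Z/2\Z$ and $\overline P_2=\overline P_3=0$.

With Lemma~\ref{thetaunit}, this shows that $I$ projects isomorphically onto $\bigoplus k^\times u_a\oplus\bigoplus_{\#C=2}P^2_C(1)$. So \eqref{loc} becomes
\begin{equation}\label{ses}
0\to\frac{k^\times}{(k^\times)^{12}}\oplus(\Z/2\Z)^m\oplus V_n\to\CH^2(\M_{1,n},1)\xrightarrow{\partial}K_n\to0.
\end{equation}

We claim that \eqref{ses} splits. By Proposition~\ref{Kn}, it suffices to lift each $\kappa_{a;bc}$ to a class killed by $2$. As $\partial$ is compatible with flat pullback, we may assume $n=4$. The three nonzero torsion elements of $K_4$ are permuted by $S_3$, and
\[\kappa_{1;23}=\tau\kappa_{2;13}-\kappa_{2;13}\qquad\text{for }\tau=(23).\]
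Choose $\xi$ with $\partial\xi=\kappa_{2;13}$. The image of $\xi$ in $\oCH^2(\M_{1,4},1)$ is torsion by \eqref{reduced}, so it is killed by $2$ by Theorem~\ref{knownHigher}(2). Thus $2\xi$ lies in $k^\times\cdot\lambda$ and is fixed by $\tau$. Then $\tau\xi-\xi$ is a lift of $\kappa_{1;23}$ killed by $2$. The claim follows by symmetry.

Since $m+\binom m2-1=\binom n2-1$, we get the stated decompositions. Proposition~\ref{divisible} gives the first two properties of $V_n$. For $n\le4$, $V_n=0$ by definition. For $5\le n\le10$, it is finitely generated by Theorem~\ref{vanishing}; being torsion-free and $2$-divisible, it is zero.
\end{proof}

\begin{cor}\label{generators}
Let $5\le n\le10$.
\begin{enumerate}
\item Modulo torsion, $\oCH^2(\M_{1,n},1)$ is isomorphic to $L_n$ as an $S_n$-module. Pullback along a forgetful map corresponds to extension by zero.
\item The quotient of $\oCH^2(\M_{1,n},1)$ by the subgroup generated by all pullbacks from $\M_{1,4}$ is
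\[(\Z/3\Z)^{\binom n4-1}\oplus(\Z/2\Z)^{\binom{n-1}4-1}.\]
\item For $n\ge6$, the group $\oCH^2(\M_{1,n},1)$ is generated by pullbacks from $\M_{1,6}$, but not by pullbacks from $\M_{1,5}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from \eqref{ses} and Proposition~\ref{Kn}, since $g_S$ pulls back to $g_S$.

By the proof of the theorem, the torsion subgroup is generated by pullbacks from $\M_{1,4}$. As $L_4=6\Z$, the quotient in (2) is $L_n/6\Z^{\binom n4}$. Its $3$-part consists of the vectors over $\F_3$ with sum zero. Its $2$-part consists of the simplicial $3$-cycles over $\F_2$ with an even number of terms. The space of all $3$-cycles has dimension $\binom{n-1}4$, and the boundary of a $4$-simplex has five terms. This gives (2).

The $3$-part is spanned by the differences of two $4$-element sets whose union has five elements. The $2$-part is spanned by the sums of the boundaries of two $5$-element sets whose union has six elements. So pullbacks from $\M_{1,6}$ generate. The $2$-part is zero for $n=5$ and nonzero for $n\ge6$, so pullbacks from $\M_{1,5}$ do not.
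\end{proof}

\begin{cor}\label{split}
For $n\le10$, the map $k^\times\otimes\CH^{i-1}(\M_{1,n})\to\CH^i(\M_{1,n},1)$ is split injective.
\end{cor}
\begin{proof}
For $n=1$ this is Theorem~\ref{knownHigher}(1). For $i\le2$ it follows from Lemma~\ref{divisors}(1) and Theorem~\ref{codim2}. For $i\ge3$ and $n\ge5$, the source is zero.

Let $i\ge3$ and $2\le n\le4$. The source is then $k^\times/(k^\times)^{d_n}$. For each maximal prime power $q$ dividing $d_n$, there is a map $B\mu_q\to\M_{1,n}$ pulling $\lambda$ back to a generator. For $q=2,4$, use $y^2=x^3-x$ marked by the first $n$ of the points $\infty,(0,0),(1,0),(-1,0)$. For $q=3$, use $y^2=x^3+1$ marked by the first $n$ of $\infty,(0,1),(0,-1)$. Localization for $B\mu_q\subseteq[\bA^1/\mathbb G_m]$ gives $\CH^i(B\mu_q,1)=k^\times/(k^\times)^q$, so our map is injective.

Its cokernel is an $\F_2$-vector space spanned by the $\lambda^{i-2}\fp_{ab}$. Each of these has a lift killed by $2$, by the case $n=2$ of Theorem~\ref{codim2}. So the map splits.
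\end{proof}

\section{$\M_{1,n}$ for $n\ge11$}
In this section, we prove Theorem~\ref{sharp}. By Lemma~\ref{injective}(2), the rank of $\oCH^{12}(\M_{1,n},1)$ is nondecreasing in $n$. So it suffices to treat $n=11$ over $\Q(t_1,\dots,t_{12})$ and $n=12$ over $\C$.

Let $X$ be $\M_{1,11}$ over $\Q$, a smooth variety of dimension $11$. The following is a standard consequence of the method of Bloch and Srinivas \cite{BlS}.

\begin{lemma}\label{generic}
Let $k_0\subseteq\C$ be a subfield and $K=k_0(X)$. The class of the generic point in $\CH_0(X_K)_\Q$ does not come from $\CH_0(X_{k_0})_\Q$. Consequently, $\CH_0(X_\C)$ has uncountable rank.
\end{lemma}
\begin{proof}
A smooth projective compactification $\overline X$ carries a nonzero regular $11$-form, given by the cusp form of weight $12$ \cite[\S2]{FP}. Suppose the class came from $k_0$. Spreading out would write a nonzero multiple of the diagonal of $\overline X$ as a sum of cycles supported on $Y\times\overline X$ and on $\overline X\times Y$, for a proper closed subset $Y$. Such cycles act by zero on forms of top degree, a contradiction.

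If $\CH_0(X_\C)_\Q$ were countable, it would come from a countable subfield $k_0$. The field $k_0(X)$ embeds in $\C$ over $k_0$, and extension of scalars is injective on rational Chow groups. This contradicts the first statement.
\end{proof}

\begin{prop}\label{eleven}
Over $k=\Q(t_1,\dots,t_{12})$, the group $\oCH^{12}(\M_{1,11},1)$ has infinite rank.
\end{prop}
\begin{proof}
Write $k=F(t)$, where $F=\Q(t_1,\dots,t_{11})$. Localization on $X\times\bA^1_F$ gives an exact sequence
\[\CH^{12}(X_k,1)\to\bigoplus_{v}\CH_0(X_{F(v)})\to\CH^{12}(X\times\bA^1_F)=0,\]
where $v$ runs over the closed points of $\bA^1_F$. Since $k$ is purely transcendental over $\Q$, every $z\in\CH_0(X_k)$ comes from $\CH_0(X)$. The decomposable class $c\cdot z$ maps to $(\operatorname{ord}_v(c)z)_v$. Hence $\oCH^{12}(X_k,1)$ surjects onto
\[\bigoplus_v\operatorname{coker}\bigl(\CH_0(X)\to\CH_0(X_{F(v)})\bigr).\]
Realize $\Q(X)$ as a finite extension of $F$. Translating a primitive element by integers gives infinitely many $v$ with $F(v)\cong\Q(X)$. By Lemma~\ref{generic}, each of them contributes a summand of positive rank.
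\end{proof}

\begin{prop}\label{twelve}
Over $k=\C$, the group $\oCH^{12}(\M_{1,12},1)$ has uncountable rank.
\end{prop}
\begin{proof}
Let $\mathcal C\to X_\C$ be the universal curve, with its disjoint sections $s_1,\dots,s_{11}$. Their complement is $\M_{1,12}$, so $\oCH^{12}(\M_{1,12},1)$ surjects onto the kernel of
\[\sum_j s_{j*}:\CH_0(X_\C)^{\oplus11}\to\CH_0(\mathcal C).\]
By Lemma~\ref{generic}, it suffices to show that $2(s_{1*}z-s_{11*}z)=0$ for every closed point $z$.

Write $z=(E;x_1,\dots,x_{10})\in\E^{10}$, with origin $p_{11}$, and set $x_{11}:=x_1$. Consider the zero-cycle
\[w:=([x_1]-[0])\times\dots\times([x_{11}]-[0])\in\CH_0(E^{11}).\]
On $E$ we have $[-x]-[0]=-([x]-[0])$, so $[-1]_*w=(-1)^{11}w=-w$. The finite representable map $\nu:E^{11}\to\E^{11}$ is isomorphic to $\nu\circ[-1]$, because $-1$ is an automorphism of $E$. Hence $2\nu_*w=0$.

Now $\mathcal C$ is open in $\E^{11}$, and it contains no point with a zero among its first ten coordinates. So $\nu_*w$ restricts to $s_{1*}z-s_{11*}z$ on $\mathcal C$.
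\end{proof}

\end{document}
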